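\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\E}{\mathbf{E}}
\DeclareMathOperator{\supp}{supp}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calN}{\mathcal{N}}

\title{A Short Proof of the Higher-Order Cheeger Inequality with Buffers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Cheeger inequality for buffered partitions due to Makarychev, Makarychev, Shan, and Vijayaraghavan. In an $\varepsilon$-buffered $k$-partitioning of a graph, each of the $k$ parts has a buffer of at most $\varepsilon$ times its size, and a part is not charged for the edges to its own buffer. We show that the optimal expansion $h_G^{k,\varepsilon}$ of such a partitioning satisfies, for all $\varepsilon,\delta\in(0,1)$,
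$$
h_G^{k,\varepsilon}\le O\Big(\frac{\log k}{\delta^4\,\varepsilon}\Big)\cdot\lambda_{\lfloor(1+\delta)k\rfloor},
$$
where $\lambda_1\le\lambda_2\le\cdots$ are the eigenvalues of the normalized Laplacian.

The proof projects the spectral embedding on independent Gaussian directions, assigns each vertex to the direction with the largest absolute projection, and records the margin by which that direction wins. This produces disjointly supported functions with small Rayleigh quotients, and their level sets give the parts and the buffers. The argument yields a randomized polynomial-time algorithm and applies to arbitrary vertex weights and edge costs, with no restriction on the largest weight.
\end{abstract}

\section{Introduction}

Cheeger-type inequalities turn small Laplacian eigenvalues into sparse cuts. Let $G=(V,E)$ be a $d$-regular graph with $n$ vertices and adjacency matrix $A$, and let $0=\lambda_1\le\dots\le\lambda_n$ be the spectrum of $L_G=I-\frac1dA$. Write $c(S,T)$ for the number of edges between disjoint sets $S$ and $T$. The expansion of a nonempty set $S$ is $c(S,V\setminus S)/(d|S|)$. The classical inequality~\cite{AM85,Alon86} provides a set of at most $n/2$ vertices with expansion at most $\sqrt{2\lambda_2}$. Its higher-order version, due to Lee, Oveis Gharan, and Trevisan~\cite{LOT}, provides $k$ disjoint sets with expansion
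$$
O_\delta\Big(\sqrt{\lambda_{\lfloor(1+\delta)k\rfloor}\log k}\Big).
$$
Louis, Raghavendra, Tetali, and Vempala~\cite{LRTV} independently proved this with an eigenvalue of index $O(k)$.

Makarychev, Makarychev, Shan, and Vijayaraghavan~\cite{MMSV} discovered that the square root disappears if every set is allowed a small buffer. This paper gives a simpler proof of their theorem.

\subsection{The Inequality for Buffered Partitions}

\paragraph{Partitions with buffers.}
Following~\cite{MMSV}, we call $(P_1,\dots,P_k\parallel B_1,\dots,B_k)$ an \emph{$\varepsilon$-buffered $k$-partitioning} if
\begin{enumerate}
\item every vertex lies in exactly one of the $2k$ sets;
\item no part $P_i$ is empty; and
\item each buffer $B_i$ has size at most $\varepsilon|P_i|$.
\end{enumerate}
Its \emph{cost} is $\max_i\phi_G(P_i\parallel B_i)$, where
$$
\phi_G(P\parallel B)=\frac{c\big(P,V\setminus(P\cup B)\big)}{d|P|}.
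$$
The least possible cost is denoted by $h_G^{k,\varepsilon}$. Here is the main theorem of~\cite{MMSV}, with the unspecified function of $\delta$ in their statement replaced by $C/\delta^4$. Throughout, $C$ is an absolute constant.

\begin{theorem}\label{thm:main}
Let $G$ be a $d$-regular graph, $k\ge2$, and $\varepsilon,\delta\in(0,1)$, with $\lfloor(1+\delta)k\rfloor\le n$. Then
\begin{equation}\label{eq:main}
h_G^{k,\varepsilon}\le\frac{C\log k}{\delta^4\,\varepsilon}\cdot\lambda_{\lfloor(1+\delta)k\rfloor}.
\end{equation}
An $\varepsilon$-buffered $k$-partitioning whose cost obeys this bound can be found in randomized polynomial time.
\end{theorem}

The polynomial does not depend on $\varepsilon$ or $\delta$. As is customary, we describe the algorithm in terms of exact eigenvectors and exact Gaussian samples. Taking $\delta=1/(2k)$ gives a bound in terms of $\lambda_k$.

\begin{corollary}
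For $2\le k\le n$ and $\varepsilon\in(0,1)$, we have $h_G^{k,\varepsilon}\le O(\varepsilon^{-1}k^4\log k)\cdot\lambda_k$.
\end{corollary}

\subsection{Vertex weights and edge costs}

Now let $G=(V,E,w,c)$ have vertex weights $w_u>0$ and edge costs $c_{uv}>0$. Let $w(S)$ be the total weight of $S$, and let $c(S,T)$ be the total cost of the edges between $S$ and $T$. In the definitions above, the size condition becomes $w(B_i)\le\varepsilon w(P_i)$ and the denominator $d|P|$ becomes $w(P)$. For $f:V\to\bbR$, put
$$
\|f\|_w^2=\sum_{u\in V}w_uf(u)^2,\qquad
\calE(f)=\sum_{(u,v)\in E}c_{uv}\big(f(u)-f(v)\big)^2,
$$
where each edge is counted once. The \emph{Rayleigh quotient} of $f\ne0$ is $\calE(f)/\|f\|_w^2$. The normalized Laplacian $L_G$ is the symmetric matrix with $x^TL_Gx=\calE(D_w^{-1/2}x)$, where $D_w$ is the diagonal matrix of weights. We again denote its eigenvalues by $\lambda_1\le\dots\le\lambda_n$.

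\begin{theorem}\label{thm:weighted}
Inequality~\eqref{eq:main} and the algorithmic statement of Theorem~\ref{thm:main} hold for every graph with positive vertex weights and edge costs.
\end{theorem}

The weighted theorem in~\cite{MMSV} assumes that $\max_uw_u\le\varepsilon w(V)/(3k)$. We do not need this assumption. Theorem~\ref{thm:main} is the case $w_u=d$, $c_{uv}=1$, so we work with weighted graphs from now on.

\subsection{Overview and Organization}

Let $m=\lfloor(1+\delta)k\rfloor$. The plan is to find nearly $m$ disjointly supported functions with Rayleigh quotients $O_\delta(\log k)\,\lambda_m$, and then to threshold each function separately. The authors of~\cite{MMSV} point out this route, and note that it loses a logarithm when used with the functions of~\cite[Theorem~4.6]{LOT}, whose Rayleigh quotients are $O_\delta(\log^2k)\,\lambda_m$.

To avoid that loss, they construct orthogonal separators with two buffers, building on~\cite{CMM,LM}. They sample separators one after another, remove the overlaps with earlier separators and buffers, and refine the resulting sets while tracking four kinds of leftover vertices. Their analysis also needs a spreading lemma for balls in the spectral embedding and a joint tail estimate for two correlated Gaussians.

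We replace all of this with one formula. Let $\bar u\in\bbR^m$ be the spectral embedding of vertex $u$, and let $g_1,\dots,g_N$ be independent standard Gaussian vectors. For $N=\Theta(m/\delta)$ and $s=\Theta(\delta/\sqrt{\log N})$, put
$$
f_i(u)=\min\Big\{\|\bar u\|,\ \frac1s\Big(|\langle g_i,\bar u\rangle|-\max_{j\ne i}|\langle g_j,\bar u\rangle|\Big)_+\Big\},
$$
where $a_+=\max\{a,0\}$. The supports are disjoint by definition. The energy is bounded by differentiating the formula. Only one logarithm is lost, because the identities of the winner and the runner-up at a point are independent of the components of the $g_i$ orthogonal to that point. Finally, the inequality $2\mu-\mu^2\le1$ turns the first two moments of the masses $\|f_i\|_w^2$ into a lower bound on the number of useful functions.

Section~\ref{sec:warm} treats a single function. Section~\ref{sec:margin} states the three properties of the formula that we need. Section~\ref{sec:partial} uses them to produce the functions, and Section~\ref{sec:complete} deduces Theorem~\ref{thm:weighted}. The three properties are proved in Section~\ref{sec:proofs}, using two standard Gaussian facts from Appendix~\ref{sec:gauss}. Beyond elementary analysis and linear algebra, the only result we quote is the textbook Hermite expansion.

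\paragraph{Ideas taken from earlier work.}
The closest construction is that of Louis, Raghavendra, Tetali, and Vempala~\cite{LRTV}. They also assign each vertex to the winning Gaussian direction, and our second moment bound, through the Hermite expansion of an even function, is their argument (Lemmas~3.5 and~3.17 in the arXiv version). Their functions record the winning value, which jumps when the winner changes. As they observe, the Rayleigh quotients can then be too large, so they analyze the cuts directly. What we add is the use of the truncated margin, its energy bound, and the count that retains almost all of the $m$ functions.

The idea of damping the spectral embedding near the boundary of a random cell comes from~\cite{LOT}. The nested thresholds of Section~\ref{sec:warm}, and the merging of the heaviest sets with the uncovered vertices in Section~\ref{sec:complete}, are streamlined from Sections~2, 4, and~5 of~\cite{MMSV}. We prove them in full.

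\paragraph{Other related work.}
Frieze and Jerrum~\cite{FJ} used rounding to the largest Gaussian projection for Max $k$-Cut, and analyzed it by a power series in the correlation. The variant with absolute values is known as cross-polytope hashing~\cite{AILRS}. Li~\cite{Li} recently obtained $k$ disjoint sets of expansion $O(\sqrt{\lambda_k\log k})$, and reports that Lau found the same bound independently. That result concerns sets without buffers and retains the square root. Li also describes there an earlier polylogarithmic bound, whose proof by adaptive localization yields disjointly supported functions. We use none of these results.

\section{Warm up: Buffers for a Single Function}\label{sec:warm}

We first extract from one function a set $P$ surrounded by two thin layers. The inner layer $Q\setminus P$ will be the buffer of $P$. The outer layer $R\setminus Q$ will go to the buffer of the last part.

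\begin{lemma}\label{lem:sweep}
Let $\beta\in(0,1)$, and let $f\ge0$ be a nonzero function with Rayleigh quotient at most $\Lambda$. In polynomial time one can find sets $\varnothing\ne P\subseteq Q\subseteq R\subseteq\supp f$ with
\begin{equation}\label{eq:sweep}
w(R\setminus P)\le\beta\,w(P)
\qquad\text{and}\qquad
c(P,V\setminus Q)+c(Q,V\setminus R)\le\frac{36\Lambda}{\beta}\,w(P).
\end{equation}
\end{lemma}

\begin{proof}
Scale $f$ so that $\|f\|_w=1$. Let $\gamma=\beta/6$ and $q=1+\gamma$. For $t>0$, define $P_t=\{u:f(u)^2>t\}$, $Q_t=P_{t/q}$, and $R_t=P_{t/q^2}$. Then
$$
\int_0^\infty w(P_t)\,dt=1,\qquad
\int_0^\infty w(R_t\setminus P_t)\,dt=q^2-1\le\frac\beta2.
$$
An edge whose endpoints have values $a\ge b$ joins $P_t$ to $V\setminus Q_t$ exactly when $qb^2\le t<a^2$. These $t$ have measure at most $\frac q\gamma(a-b)^2$, because $q(a-b)^2-\gamma(a^2-qb^2)=(a-qb)^2\ge0$. The pair $(Q_t,R_t)$ equals $(P_{t/q},Q_{t/q})$, so its cut has an integral $q$ times as large. Since $q\le7/6$,
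$$
\int_0^\infty\big(c(P_t,V\setminus Q_t)+c(Q_t,V\setminus R_t)\big)\,dt
\le(1+q)\frac q\gamma\,\calE(f)\le\frac{18\Lambda}\beta.
$$
Draw $t$ with probability density $w(P_t)$. Then $P_t\ne\varnothing$ almost surely, and the ratios
$$
\frac{w(R_t\setminus P_t)}{w(P_t)}
\qquad\text{and}\qquad
\frac{c(P_t,V\setminus Q_t)+c(Q_t,V\setminus R_t)}{w(P_t)}
$$
have expectations at most $\beta/2$ and $18\Lambda/\beta$. By Markov's inequality, each exceeds twice its bound with probability strictly less than $1/2$. Hence some $t$ satisfies~\eqref{eq:sweep}. The triple $(P_t,Q_t,R_t)$ changes only at the values $q^jf(u)^2$ with $j\in\{0,1,2\}$ and $u\in V$, so we can try all triples.
\end{proof}

\section{Margin Maps}\label{sec:margin}

This section defines the random map behind the functions $f_i$ and states its properties. They are proved in Section~\ref{sec:proofs}.

\begin{definition}
Let $N\ge2$ be an integer, let $\eta\in(0,1)$, and put $s=\eta/\big(2\sqrt{\ln(2N)}\big)$. Draw independent vectors $g_1,\dots,g_N\sim\calN(0,I_m)$. The \emph{margin map} $\Psi:\bbR^m\to\bbR^N$ with parameters $N,\eta$ has coordinates
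$$
\Psi_i(x)=\min\Big\{\|x\|,\ \frac1s\Big(|\langle g_i,x\rangle|-\max_{j\ne i}|\langle g_j,x\rangle|\Big)_+\Big\}.
$$
\end{definition}

The coordinates of $\Psi(x)$ are nonnegative, and at most one of them is positive. The next theorem says that $\Psi$ nearly preserves lengths, rarely sends almost orthogonal vectors to the same axis, and is Lipschitz in mean square.

\begin{theorem}\label{thm:margin}
Let $\calD=8\ln(2N)/\eta$. For all $x,y\in\bbR^m$:
\begin{enumerate}
\item $\E\|\Psi(x)\|^2\ge(1-\eta)\|x\|^2$;
\item $\E\sum_i\Psi_i(x)^2\,\Psi_i(y)^2\le\langle x,y\rangle^2+\|x\|^2\|y\|^2/N$;
\item $\E\|\Psi(x)-\Psi(y)\|^2\le\calD\,\|x-y\|^2$.
\end{enumerate}
\end{theorem}

\section{Disjointly Supported Functions}\label{sec:partial}

We now apply the margin map to the spectral embedding.

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\textbf{Algorithm 1.} The input is $G$, an integer $2\le m\le n$, and $\eta\in(0,1/5)$. Set
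$$N=\lceil m/\eta\rceil,\qquad \Lambda=\frac{16\ln(2N)}{\eta^2}\,\lambda_m.$$
\textbf{Step 1.} Compute orthonormal eigenvectors $x_1,\dots,x_m$ of $L_G$ for $\lambda_1,\dots,\lambda_m$. For each vertex $u$, let $\bar u=w_u^{-1/2}\,(x_1(u),\dots,x_m(u))$.

\smallskip
\textbf{Step 2.} Draw a margin map $\Psi$ with parameters $N,\eta$. Let $f_i(u)=\Psi_i(\bar u)$.

\smallskip
\textbf{Step 3.} Return those $f_i$ that are nonzero and have Rayleigh quotient at most $\Lambda$.
\end{minipage}}
\end{center}

\begin{theorem}\label{thm:functions}
The functions returned by Algorithm 1 are nonnegative and have pairwise disjoint supports. With probability at least $\eta^2/2$, there are at least $(1-5\eta)m$ of them.
\end{theorem}

\begin{proof}
The first assertion follows from the definition of $\Psi$. Orthonormality of the eigenvectors means that $\sum_uw_u\,\bar u\bar u^T=I_m$. Taking the trace of this matrix and of its square, and using $x_j^TL_Gx_j=\lambda_j$, we get
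$$
\sum_uw_u\|\bar u\|^2=m,\qquad
\sum_{u,v\in V}w_uw_v\langle\bar u,\bar v\rangle^2=m,\qquad
\sum_{(u,v)\in E}c_{uv}\|\bar u-\bar v\|^2=\sum_{j=1}^m\lambda_j\le m\lambda_m.
$$
Let $\mu_i=\|f_i\|_w^2$. Summing the three items of Theorem~\ref{thm:margin} with coefficients $w_u$, $w_uw_v$, and $c_{uv}$, respectively, gives
$$
\E\sum_i\mu_i\ge(1-\eta)m,\qquad
\E\sum_i\mu_i^2\le m+\frac{m^2}N\le(1+\eta)m,\qquad
\E\sum_i\calE(f_i)\le\calD m\lambda_m=\frac{\eta m}2\,\Lambda.
$$
Let $\calK$ be the set of indices kept at Step 3. Every $i\notin\calK$ has $\Lambda\mu_i\le\calE(f_i)$, so $\E\sum_{i\notin\calK}\mu_i\le\eta m/2$. This also holds if $\Lambda=0$, since then $\bar u=\bar v$ on every edge and only zero functions are discarded.

Since $1\ge2\mu-\mu^2$ for every real $\mu$,
$$
|\calK|\ \ge\ \sum_{i\in\calK}(2\mu_i-\mu_i^2)\ \ge\ 2\sum_i\mu_i-2\sum_{i\notin\calK}\mu_i-\sum_i\mu_i^2.
$$
Therefore $\E|\calK|\ge2(1-\eta)m-\eta m-(1+\eta)m=(1-4\eta)m$. As $|\calK|\le N\le2m/\eta$, the event $|\calK|\ge(1-5\eta)m$ has probability at least $\eta m/N\ge\eta^2/2$.
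\end{proof}

\section{From Disjoint Supports to a Partitioning}\label{sec:complete}

We take $k-1$ parts from Lemma~\ref{lem:sweep} and form the last part from the rest of the graph. The unused functions guarantee that this last part is heavy.

\begin{lemma}\label{lem:complete}
Let $\varepsilon,\theta\in(0,1)$. Suppose we are given $\ell\ge k-1+\theta k$ nonzero nonnegative functions with disjoint supports and Rayleigh quotients at most $\Lambda$. Then in polynomial time we can find an $\varepsilon$-buffered $k$-partitioning of cost at most $36\Lambda/(\theta^2\varepsilon)$.
\end{lemma}

\begin{proof}
Note that $\ell\ge k$, as $\ell$ is an integer. Apply Lemma~\ref{lem:sweep} with $\beta=\theta\varepsilon$ to each function. We obtain triples $P_i\subseteq Q_i\subseteq R_i$ in which the sets $R_i$ are pairwise disjoint. Number them so that $w(P_1)\le\dots\le w(P_\ell)$.

For $i<k$, use the part $P_i$ with the buffer $B_i=Q_i\setminus P_i$. By~\eqref{eq:sweep}, $w(B_i)\le\varepsilon w(P_i)$ and $\phi_G(P_i\parallel B_i)\le36\Lambda/(\theta\varepsilon)$. The last part and its buffer are
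$$
P^*=V\setminus\bigcup_{i<k}R_i,\qquad B^*=\bigcup_{i<k}(R_i\setminus Q_i).
$$
Every vertex lies in exactly one of these $2k$ sets. Let $W=\sum_{i<k}w(P_i)$. The set $P^*$ contains $P_k,\dots,P_\ell$, so it is nonempty and
$$
w(P^*)\ge(\ell-k+1)\,w(P_k)\ge\theta k\,w(P_k)\ge\theta W.
$$
Thus $w(B^*)\le\beta W\le\varepsilon w(P^*)$. Finally, the complement of $P^*\cup B^*$ is $\bigcup_{i<k}Q_i$, and $P^*\subseteq V\setminus R_i$ for $i<k$. Hence
\[
\phi_G(P^*\parallel B^*)\le\frac{\sum_{i<k}c(Q_i,V\setminus R_i)}{w(P^*)}
\le\frac{36\Lambda W/\beta}{\theta W}=\frac{36\Lambda}{\theta^2\varepsilon}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:weighted}]
Let $m=\lfloor(1+\delta)k\rfloor\le2k$. We may assume that $\delta\ge1/(2k)$, because raising $\delta$ to $1/(2k)$ leaves $m=k$ unchanged and strengthens~\eqref{eq:main}.

Run Algorithm 1 with $\eta=\delta/20$ until it returns $\ell\ge(1-5\eta)m$ functions. Here $N=O(k^2)$, and by Theorem~\ref{thm:functions} the expected number of runs is $O(k^2)$. We have $\Lambda=O(\delta^{-2}\log k)\,\lambda_m$ and
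$$
\ell\ge m-\frac{\delta k}2>k-1+\frac{\delta k}2.
$$
Lemma~\ref{lem:complete} with $\theta=\delta/2$ now gives an $\varepsilon$-buffered $k$-partitioning of cost at most
\[
\frac{144\Lambda}{\delta^2\varepsilon}=O\Big(\frac{\log k}{\delta^4\varepsilon}\Big)\cdot\lambda_m.\qedhere
\]
\end{proof}

\section{Margin Maps -- Proofs}\label{sec:proofs}

It remains to prove Theorem~\ref{thm:margin}. Fix a nonzero $z\in\bbR^m$. The \emph{scores} at $z$ are the numbers $X_i=\langle g_i,z\rangle/\|z\|$, which are independent standard Gaussians. Almost surely the values $|X_i|$ are distinct and nonzero. Let the \emph{winner} $I$ and the \emph{runner-up} $J$ be the indices of the largest and second largest of these values, and let $\Delta=|X_I|-|X_J|$ be the \emph{margin}. The only nonzero coordinate of $\Psi(z)$ is
\begin{equation}\label{eq:value}
\Psi_I(z)=\|z\|\min\{1,\Delta/s\}.
\end{equation}

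\begin{lemma}\label{lem:gap}
$\Pr\{\Delta\le s\}\le\eta$.
\end{lemma}

\begin{proof}
Let $M=\max_i|X_i|$ and $M'=\max_{i\ge2}|X_i|$. The density of $|X_1|$ on $[0,\infty)$ is $p(a)=\sqrt{2/\pi}\,e^{-a^2/2}$, and $p(a+s)=e^{-sa-s^2/2}p(a)$. Using the symmetry among the $N$ indices in the first and last steps,
$$
\Pr\{\Delta>s\}=N\E\int_{M'}^\infty p(a+s)\,da
=N\E\Big[e^{-s|X_1|-s^2/2}\,\mathbf 1\{|X_1|>M'\}\Big]
=\E e^{-sM-s^2/2}.
$$
By the inequality $1-e^{-a}\le a$ and Lemma~\ref{lem:max},
\[
\Pr\{\Delta\le s\}\le s\sqrt{2\ln(2N)}+\frac{s^2}2\le\frac\eta{\sqrt2}+\frac\eta8\le\eta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:margin}]
Since $\Psi(0)=0$, we may assume in items 1 and 2 that the vectors are nonzero.

\medskip\noindent
1. By~\eqref{eq:value} and Lemma~\ref{lem:gap}, $\|\Psi(x)\|=\|x\|$ with probability at least $1-\eta$.

\medskip\noindent
2. By~\eqref{eq:value}, the sum is at most $\|x\|^2\|y\|^2$, and it vanishes unless $x$ and $y$ have the same winner. The score vectors $X$ and $Y$ at $x$ and $y$ are $\rho$-correlated, with $\rho=\langle x,y\rangle/(\|x\|\|y\|)$. Let $\chi:\bbR^N\to\{0,1\}$ indicate that the first coordinate is strictly the largest in absolute value. This function is even, and $\E\chi(X)=\E\chi(X)^2=1/N$. By symmetry and Lemma~\ref{lem:even}, the winners agree with probability
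$$
N\E[\chi(X)\chi(Y)]\le\frac1N+\rho^2.
$$
Multiplying by $\|x\|^2\|y\|^2$ gives item 2.

\medskip\noindent
3. Assume that $r=y-x\ne0$. We first bound the directional derivative $\partial_r\Psi(z)$ at a fixed point $z\ne0$. Let $X,I,J,\Delta$ be the scores, winner, runner-up, and margin at $z$, and let $\sigma_i$ be the sign of $X_i$. Almost surely $\Delta\ne s$, and the signs of the projections and the order of their absolute values are constant near $z$. So for all $z'$ near $z$, only the $I$-th coordinate of $\Psi(z')$ is nonzero, and
$$
\Psi_I(z')=\begin{cases}
\|z'\|,&\text{if }\Delta>s;\\
\langle\sigma_Ig_I-\sigma_Jg_J,\,z'\rangle/s,&\text{if }\Delta<s.
\end{cases}
$$
Write $r=\alpha z/\|z\|+b$ with $b\perp z$. In both cases,
$$
\partial_r\Psi_I(z)=\alpha\min\{1,\Delta/s\}+\mathbf 1\{\Delta<s\}\,\frac\xi s,
\qquad\text{where }\xi=\sigma_I\langle g_I,b\rangle-\sigma_J\langle g_J,b\rangle.
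$$
The vector $X$ determines $I$, $J$, $\Delta$, and the signs. Since $b\perp z$, the Gaussians $\langle g_1,b\rangle,\dots,\langle g_N,b\rangle$ are independent of $X$ and of each other. Conditioned on $X$, the variable $\xi$ therefore has mean $0$ and variance $2\|b\|^2$. The cross term has expectation zero, and Lemma~\ref{lem:gap} gives
$$
\E\|\partial_r\Psi(z)\|^2\le\alpha^2+\frac{2\eta}{s^2}\|b\|^2
=\alpha^2+\calD\|b\|^2\le\calD\|r\|^2.
$$
For every choice of $g_1,\dots,g_N$, the map $\Psi$ is Lipschitz, so $\Psi(y)-\Psi(x)=\int_0^1\partial_r\Psi(x+tr)\,dt$. The point $x+tr$ is zero for at most one $t$. By the Cauchy--Schwarz inequality and Fubini's theorem,
\[
\E\|\Psi(y)-\Psi(x)\|^2\le\int_0^1\E\|\partial_r\Psi(x+tr)\|^2\,dt\le\calD\,\|y-x\|^2.\qedhere
\]
\end{proof}

\appendix

\section{Two Facts on the Gaussian Distribution}\label{sec:gauss}

Both facts below are standard. Let $X\sim\calN(0,I_N)$.

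\begin{lemma}\label{lem:max}
The maximum $M=\max_i|X_i|$ satisfies $\E M\le\sqrt{2\ln(2N)}$.
\end{lemma}

\begin{proof}
Let $t=\sqrt{2\ln(2N)}$. By Jensen's inequality,
\[
e^{t\E M}\le\E e^{tM}\le\sum_i\E\big[e^{tX_i}+e^{-tX_i}\big]=2Ne^{t^2/2}=e^{t^2}.\qedhere
\]
\end{proof}

For $\rho\in[-1,1]$, we call $X$ and $Y$ \emph{$\rho$-correlated} if the pairs $(X_i,Y_i)$ are independent and each pair is jointly Gaussian with standard marginals and covariance $\rho$.

\begin{lemma}[cf.~{\cite[Lemma~3.17]{LRTV}}]\label{lem:even}
Let $X$ and $Y$ be $\rho$-correlated, and let $\chi:\bbR^N\to\bbR$ be bounded, measurable, and even. Then
$$\E[\chi(X)\chi(Y)]\le(\E\chi(X))^2+\rho^2\E[\chi(X)^2].$$
\end{lemma}

\begin{proof}
The normalized Hermite polynomials $H_\nu$, $\nu\in\mathbb Z_{\ge0}^N$, form an orthonormal basis of $L^2$ of the standard Gaussian measure. They satisfy $H_0=1$ and $H_\nu(-x)=(-1)^{|\nu|}H_\nu(x)$, where $|\nu|=\sum_i\nu_i$. Moreover, $\E[H_\nu(X)H_{\nu'}(Y)]$ equals $\rho^{|\nu|}$ if $\nu=\nu'$ and $0$ otherwise~\cite[Section~11.2]{OD}.

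Expand $\chi=\sum_\nu a_\nu H_\nu$. Then $a_0=\E\chi(X)$ and $\sum_\nu a_\nu^2=\E[\chi(X)^2]$. Since $\chi$ is even, $a_\nu=0$ whenever $|\nu|$ is odd. Hence
\[
\E[\chi(X)\chi(Y)]=\sum_\nu\rho^{|\nu|}a_\nu^2\le a_0^2+\rho^2\sum_\nu a_\nu^2.\qedhere
\]
\end{proof}

\end{document}
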